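\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\title{Dynamic Disclosure beyond Hard Evidence:\\
A Fixed Calendar and a Single Alarm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who differ in patience decide when to adopt a new technology, and a designer controls what the public learns from earlier adopters. Knoepfle and Salmi solve this problem for finitely many types and conclusive evidence that can only be delayed. I solve it for arbitrary public messages, any process of learning from adoption, any distribution of discount rates, and any positive welfare weights. Every outcome is weakly Pareto dominated by a deterministic adoption calendar with a single alarm. Payoffs are explicit geometric means, and the designer's problem is a concave program. Under pure bad news, faking evidence benefits nobody, as Knoepfle and Salmi conjectured. With good news, their policy can be strictly improved. The gain is at most a factor $K^{1/e}$, where $K$ is the ratio of the full-information payoff to the no-information payoff, and the exponent $1/e$ is sharp.
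\end{abstract}

\noindent Keywords: innovation adoption, social experimentation, information design, evidence

\section{Introduction}

People who consider a new vaccine or a new piece of software often wait to see how others fare. The more they expect to learn, the longer they wait, and the later there is anything to learn. An authority that collects the experiences of early adopters must take this response into account when it decides what to publish.

\citet{KS}, henceforth KS, study this problem when agents have finitely many discount rates, news is conclusive, and the designer chooses only when to release hard evidence. Their main results (Propositions 4 and 5) show that she should release bad evidence at once and hold good evidence until a single date. They leave open what she should do if she can send arbitrary public messages, and they conjecture that faking evidence is useless under pure bad news (their Section 6.2).

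This paper solves the unrestricted problem. The designer may garble, pool, fabricate, and randomize. Quality may take any number of values, and adoption may generate any kind of data about it. The distribution of discount rates and the positive welfare weights are arbitrary.

Section~\ref{sec:frontier} shows that the designer needs only a calendar and an alarm. The calendar gives each agent a deterministic adoption date. The alarm, which sounds at most once, tells all remaining agents not to adopt. By Proposition~\ref{prop:frontier}, any outcome can be replaced by one of this form without hurting any agent. The proof avoids tracking public beliefs. It bounds each agent's payoff by a geometric mean of undiscounted returns, and it constructs a calendar that attains the bound for all agents at once.

Section~\ref{sec:optimal} determines when the alarm should sound. An optimum exists, optimal payoffs are unique, and optimality is equivalent to solving a planner's stopping problem with adjusted welfare weights (Proposition~\ref{prop:optimal}). The asymmetry found by KS survives in this generality. Under every optimal policy, conclusive bad news stops all more patient agents, and conclusive good news stays hidden until the most patient agents are due to adopt (Proposition~\ref{prop:necessary}).

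Section~\ref{sec:conclusive} returns to conclusive news. The KS policy remains the best hard-evidence policy for every distribution of discount rates and all weights. The unrestricted optimum adds one instrument, a false alarm at a secret random date, which sounds if no evidence has turned up (Proposition~\ref{prop:conclusive}). False alarms are useless under pure bad news, which proves the conjecture. But if patience is smoothly distributed, a hard-evidence policy that makes use of good news is never optimal among all policies (Proposition~\ref{prop:when}). Proposition~\ref{prop:cost} gives the sharp exponent for the resulting welfare loss.

In the language of clinical trials, the optimal protocol enrolls subjects on a fixed schedule and stops immediately for harm. It may also stop for futility, according to a rule whose random element is kept secret. It never announces success early.

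\subsection{Related literature}

The closest paper is KS, which builds on models of adoption by forward-looking social learners such as \citet{FI}. KS use Jensen's inequality to show that concentrating disclosure dates favors patient agents. That comparison is the starting point for my upper bound. It reflects attitudes toward time lotteries, on which see \citet{DDGO}.

Two papers allow flexible messages to agents who can wait. \citet{CEIY} consider heterogeneous payoffs, a deadline, and one kind of conclusive news at a time. They find that it is optimal to recommend adoption until a random termination date. \citet{LL} study agents who arrive sequentially. Their designer recommends adoption until her belief falls below a time-varying threshold, and under good news she terminates exploration at random. Recommending adoption until a final stop, and randomizing that stop, thus appear in earlier work. My contribution is the solution when agents differ in patience, so that delay serves to screen them. It includes the payoff formula, the Pareto dominance of deterministic calendars, and the comparison with hard evidence.

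\citet{KMP} and \citet{CH} study recommendations to agents who cannot wait. \citet{KL} compare evidence disclosure with unrestricted design when agents are myopic.

I borrow three tools. The calendar is an envelope construction in the style of \citet{M}. Existence uses compactness of randomized stopping times, an idea due to \citet{BC}. The upper bound in Proposition~\ref{prop:cost} uses the random price of \citet{BS}, and the matching example adapts their worst-case demand.

\section{Model}\label{sec:model}

\noindent\textbf{Environment.}
There is a unit mass of agents $\theta\in(0,1)$. Each may make one irreversible investment at a time $t\ge0$ of his choice. Investment yields a common unknown payoff $v$, with $\E|v|<\infty$ and $v_0:=\E v>0$. I write $\E[v;A]$ for $\E[v\ind_A]$.

\medskip\noindent\textbf{Payoffs.}
An agent with discount rate $r$ has \emph{patience} $s=1/r$. He receives $e^{-\tau/s}v$ if he invests at $\tau$, and zero if $\tau=\infty$. Patience has an arbitrary distribution function $F$ on $(0,\infty)$. Agent $\theta$ has patience $s(\theta)=\inf\{u:F(u)\ge\theta\}$, so that
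\begin{equation}\label{eq:quantile}
s(\theta)\le u\iff\theta\le F(u).
\end{equation}
Let $\bar s=\sup_\theta s(\theta)\le\infty$. Then $F(u)<1$ exactly when $u<\bar s$.

\medskip\noindent\textbf{Evidence generation.}
The $\sigma$-algebra $\cD_z$ describes the data generated by the first mass $z\in[0,1]$ of adopters. The family $(\cD_z)$ is any right-continuous filtration with $\cD_0$ trivial. The designer observes the data and a private uniform random variable $\xi$, independent of $v$ and $\cD_1$ jointly. Her information is $\cG_z=\cD_z\vee\sigma(\xi)$. All $\sigma$-algebras contain the null sets.

\medskip\noindent\textbf{Public communication.}
The designer commits to a rule for sending public messages. An \emph{outcome} consists of the resulting public filtration $(\cF_t)_{t\ge0}$ and the mass $q_t\in[0,1]$ of agents who have invested by $t$. The process $q$ is adapted, nondecreasing, and right-continuous, with $q_{0-}=0$. Agent $\theta$ invests at
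\[
\tau_\theta=\inf\{t:q_t\ge\theta\}.
\]
Appendix~\ref{app:sort} shows that having agents invest in this order is without loss.

\subsection{The designer's problem}

\begin{definition*}
An outcome is \emph{feasible} if
\begin{equation}\label{eq:feasible}
A\cap\{q_t\le z\}\in\cG_z\qquad\text{for all }t\ge0,\ A\in\cF_t,\ z\in[0,1].
\end{equation}
It is \emph{incentive compatible} if each $\tau_\theta$ attains $U(s(\theta))$, where $U(s)=\sup_\tau\E[e^{-\tau/s}v]$ and $\tau$ ranges over $(\cF_t)$-stopping times. It is \emph{implementable} if it is both.
\end{definition*}

Condition \eqref{eq:feasible} says that messages depend only on data that already exist. The policies I construct satisfy the stronger condition with $q_{t-}$ in place of $q_t$, so nothing depends on the order of moves within an instant.

The designer chooses an implementable outcome to maximize
\[
\int_0^1\alpha(\theta)\,U(s(\theta))\de\theta,
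\]
where the weights $\alpha$ are positive and integrable. Denote the value by $W^*$. KS consider $\alpha\equiv1$.

\section{What public information can achieve}\label{sec:frontier}

\subsection{Calendar policies}

A \emph{stopping rule} is a $[0,1]$-valued stopping time $\kappa$ of $(\cG_z)$. It specifies how many agents eventually invest, without saying when. Its \emph{return curve} is the right-continuous function
\[
V_\kappa(z)=\E[v;\kappa>z],\qquad z\in[0,1).
\]
This is the undiscounted payoff from investing exactly when adoption goes beyond $z$. Call $\kappa$ \emph{credible} if $\E[v\mid\kappa]<0$ almost surely on $\{\kappa<1\}$, so that an agent who learns of the stop does not want to invest.

\begin{lemma}\label{lem:credible}
For every stopping rule $\kappa$ there is a credible rule $\kappa^\circ$ with $V_{\kappa^\circ}\ge V_\kappa$. If $\kappa$ is credible, then $V_\kappa(0)=v_0$, the curve $V_\kappa$ is nondecreasing, and $\de V_\kappa$ has the same null sets in $(0,1)$ as the distribution of $\kappa$.
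\end{lemma}

Given a credible rule, define
\begin{equation}\label{eq:calendar}
T(z)=\int_{(0,z]}s(\theta)\de\log V_\kappa(\theta)\quad\text{for }z<1,\qquad T(1)=\infty.
\end{equation}
Under the \emph{calendar policy} for $\kappa$, the only message is an alarm at time $T(\kappa)$. Agent $\theta$ invests at the deterministic date $T(\theta-)$ unless the alarm has sounded by then. Nobody invests after the alarm.

\subsection{The payoff frontier}

For a return curve $V$ with $V(F(\cdot))\ge v_0$, define the geometric mean
\begin{equation}\label{eq:gamma}
\Gamma_V(s)=\exp\left(\frac1s\int_0^s\log V(F(u))\de u\right).
\end{equation}

\begin{proposition}\label{prop:frontier}
\leavevmode
\begin{enumerate}[(i)]
\item In any implementable outcome, $\kappa=q_\infty$ is a stopping rule, $V_\kappa(F(u))\ge v_0$ for $0<u<\bar s$, and every agent $\theta$ receives at most $\Gamma_{V_\kappa}(s(\theta))$.
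\item The calendar policy for any credible rule $\kappa$ is implementable and gives every agent $\theta$ exactly $\Gamma_{V_\kappa}(s(\theta))$.
\end{enumerate}
Hence every implementable outcome is weakly Pareto dominated by a calendar policy.
\end{proposition}

With patience levels $s_1<\dots<s_n$ and cumulative masses $F_1<\dots<F_n=1$, the payoff of type $i$ is
\[
\prod_{j=1}^{i}V_\kappa(F_{j-1})^{(s_j-s_{j-1})/s_i},\qquad s_0=F_0=0.
\]

To see where the formula comes from, suppose an agent collects an expected return $V$ at a sure date $t$. His payoff $U$ satisfies $s\log U=s\log V-t$. This is a quasilinear screening problem in which $\log V$ is the allocation and delay is the price. Equation \eqref{eq:calendar} is the price schedule, and \eqref{eq:gamma} is the envelope formula.

Richer messages make investment dates random. Relative to a sure date, a time lottery is more attractive to impatient agents than to patient ones. Random dates therefore tempt the agents who should generate information more than they reward those who should wait for it. The proof measures this loss by a relative entropy, which vanishes only when the whole expected return is collected at one date.

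\section{When to sound the alarm}\label{sec:optimal}

\subsection{The optimal policy}

By Proposition~\ref{prop:frontier}, the designer maximizes
\[
W(V)=\int_0^1\alpha(\theta)\,\Gamma_V(s(\theta))\de\theta
\]
over the return curves of credible rules. Geometric means are concave, so a first-order condition characterizes the solution. For $0<u<\bar s$ and $z\in[0,1]$, let
\[
\lambda_V(u)=\frac{1}{V(F(u))}\int_{F(u)}^1\alpha(\theta)\frac{\Gamma_V(s(\theta))}{s(\theta)}\de\theta,
\qquad
\Lambda_V(z)=\int_0^{\bar s}\ind\{F(u)<z\}\lambda_V(u)\de u.
\]

\begin{proposition}\label{prop:optimal}
An optimal calendar policy exists. The calendar policy for a credible rule $\kappa$ with return curve $V$ is optimal if and only if
\begin{equation}\label{eq:virtual}
\E[v\,\Lambda_V(\kappa)]\ge\E[v\,\Lambda_V(\kappa')]\qquad\text{for all stopping rules }\kappa'.
\end{equation}
If $V^*$ is one optimal curve, then every optimal outcome satisfies $V_{q_\infty}(F(u))=V^*(F(u))$ for $0<u<\bar s$ and gives agent $\theta$ the payoff $\Gamma_{V^*}(s(\theta))$.
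\end{proposition}

A planner who could order agents to invest in sequence without delay would maximize $\E[v\int_0^\kappa\alpha(\theta)\de\theta]$. Condition \eqref{eq:virtual} is the same stopping problem with different weights. A higher return for agents with patience $u$ raises the information rent of everyone more patient, and $\lambda_V(u)$ adds up these gains.

\subsection{Necessary conditions}

Optimal messages are not unique, but their main features are. For $0<u<\bar s$, let $\sigma_u=\inf\{t:q_t>F(u)\}$ be the time at which agents with patience above $u$ begin to invest, and let
\[
T^*_u=u\log V^*(F(u))-\int_0^u\log V^*(F(u'))\de u'.
\]
By \eqref{eq:fubini} in the appendix, $T^*_u$ is the date $T(F(u))$ of the optimal calendar.

\begin{proposition}\label{prop:necessary}
Every optimal outcome has the following properties for all $0<u<\bar s$.
\begin{enumerate}[(i)]
\item Bad news stops more patient agents: if $A\in\cG_{F(u)}$ and $v<0$ on $A$, then $\sigma_u=\infty$ almost surely on $A$.
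\item Dates are fixed: $\E[v;\sigma_u\in C]=0$ for every Borel set $C\subseteq[0,\infty)\setminus\{T_u^*\}$.
\item Good news is delayed: if $t<T^*_u$, $A\in\cF_t$, and $v>0$ on $A$, then $\Pr(A)=0$.
\end{enumerate}
\end{proposition}

Part (ii) allows a new type to start investing off the calendar only when its expected return from doing so is zero.

\section{Conclusive-news learning}\label{sec:conclusive}

I now specialize to the technology of KS. The state is good with probability $x_0\in(0,1)$, in which case $v=v_G>0$. Otherwise it is bad and $v=v_B<0$. Evidence that reveals the state is generated when adoption reaches a random level $Z\in(0,1]\cup\{\infty\}$, and there are no other data. The probability of $Z\le z$ is $G(z)$ in the good state and $B(z)$ in the bad state. Both functions are continuous and nondecreasing, vanish at $0$, and are below one at $1$.

In a \emph{hard-evidence outcome}, the only message is the evidence itself, sent at some time after its generation, and adoption follows a deterministic path until then. This is the class studied by KS.\footnote{In KS, an agent who acts at $t$ sees only disclosures made strictly before $t$. This convention does not affect optimal payoffs, since he can wait an instant.} Let $W^H$ be the designer's value within it.

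\subsection{Optimal policies under joint news}

Put $a=x_0v_G$ and $c=-(1-x_0)v_B$, so that $v_0=a-c$, and define
\[
y(z)=v_0+cB(z),\qquad w(z)=aG(z).
\]
After $z$ adoptions, $y(z)$ is the return from investing unless there is bad evidence, and $w(z)$ is the return from investing only if there is good evidence. Their difference is $y(z)-w(z)=\E[v;Z>z]$. Thus $w(z)>y(z)$ exactly when the absence of evidence makes investment unprofitable. Let
\[
\cK=\{k\in(0,1):w(k)>y(k)\}\cup\{1\}.
\]

The \emph{trial of size} $k\in[0,1]$ is the stopping rule
\[
\kappa_k=\begin{cases}
Z&\text{if $Z\le k$ and the state is bad},\\
1&\text{if $Z\le k$ and the state is good},\\
k&\text{if $Z>k$},
\end{cases}
\quad\text{with curve}\quad
V_k(z)=\begin{cases}y(z)&z<k,\\ w(k)&z\ge k.\end{cases}
\]
A \emph{secret trial} draws $k$ privately from a distribution $\pi$ on $\cK$. It is credible, and its curve is $V_\pi=\int V_k\de\pi(k)$.

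\begin{proposition}\label{prop:conclusive}
Let $F$ and $\alpha$ be arbitrary.
\begin{enumerate}[(i)]
\item Every implementable outcome is weakly Pareto dominated by the calendar policy for a secret trial, and one such policy attains $W^*$. Bad evidence generated during the trial triggers the alarm immediately. A false alarm sounds at $T(k)$ if a trial of size $k<1$ ends without evidence.
\item Every implementable hard-evidence outcome is weakly Pareto dominated by the calendar policy for a fixed size $k\in\cK$, and one such policy attains $W^H$. It amounts to disclosing bad evidence immediately and good evidence at the single date $T(k)$.
\end{enumerate}
Optimal hard-evidence outcomes also have the properties in Proposition~\ref{prop:necessary}, with $V^*$ replaced by $V_k$ for some $k$ that attains $W^H$.
\end{proposition}

Part (ii) extends the optimal policy of KS beyond finitely many types and equal weights. Part (i) shows that the whole value of flexible communication lies in hiding the trial size. The designer need not even lie. She may report the true reason for an alarm, since either reason deters investment.

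\subsection{Pure bad news}

If $w\le y$, then $\cK=\{1\}$ and there is only one secret trial. Proposition~\ref{prop:conclusive} then yields the conjecture of KS, agent by agent.

\begin{corollary}\label{cor:bad}
If $w\le y$, then disclosing bad evidence immediately and withholding good evidence gives every agent his highest payoff over all implementable outcomes, namely $\Gamma_y(s(\theta))$. In particular, under pure bad news $(G\equiv0)$, no public policy gives any agent more than transparency.
\end{corollary}

\subsection{When hard evidence is not enough}

Consider pure good news with three equally large types, $s=1,2,3$. Let $v_0=1$, $a=50$, $w(1/3)=4$, and $w(2/3)=40$. Every fixed trial size is dominated by $1/3$ or $2/3$. Formula \eqref{eq:gamma} gives the following payoffs.
\begin{center}
\begin{tabular}{lcccc}
\hline
Trial size&$s=1$&$s=2$&$s=3$&Sum (rounded)\\
\hline
$1/3$&$1$&$2$&$16^{1/3}$&$5.52$\\
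$2/3$&$1$&$1$&$40^{1/3}$&$5.42$\\
Secret fair lottery over the two&$1$&$2.5^{1/2}$&$55^{1/3}$&$6.38$\\
\hline
\end{tabular}
\end{center}
Under the lottery, a middle type who hears no alarm does not know whether the technology has been proven or whether he is testing it for others. He gains from the first possibility, and the patient type gains from both.

\begin{proposition}\label{prop:when}
\leavevmode
\begin{enumerate}[(i)]
\item With at most two patience levels, $W^*=W^H$.
\item Suppose $G$ and $s(\cdot)$ are differentiable on $(0,1)$, with $s'>0$. Then no optimal secret trial has an atom at any $k<1$. Moreover, $W^*=W^H$ if and only if
\begin{equation}\label{eq:test}
\int_{s(k)}^{\bar s}\lambda_y(u)\bigl[y(F(u))-w(k)\bigr]\de u\ge0\qquad\text{for all }k\in(0,1).
\end{equation}
In particular, $W^*>W^H$ whenever $w(1)>y(1)$.
\end{enumerate}
\end{proposition}

Take the exponential technology, $G(z)=1-e^{-\rho_Gz}$ and $B(z)=1-e^{-\rho_Bz}$. Here $y-w=ae^{-\rho_Gz}-ce^{-\rho_Bz}$ changes sign at most once. With smoothly distributed patience, hard evidence is therefore enough if and only if $ae^{-\rho_G}\ge ce^{-\rho_B}$.

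\subsection{Welfare effects}

Let $K=a/v_0$ be the ratio of an agent's payoff under full information to his payoff under no information.

\begin{proposition}\label{prop:cost}
For all $F$, $\alpha$, $G$, and $B$,
\[
W^H\le W^*\le K^{1/e}\,W^H.
\]
For every $\beta<1/e$, the ratio $W^*/(K^\beta W^H)$ is unbounded, even over environments with finitely many types, equal weights, and smooth, strictly increasing $G$ and $B$.
\end{proposition}

The restriction to hard evidence thus costs little when the technology is attractive at the outset. It can forfeit almost all attainable welfare when agents are initially close to indifference.

Like the KS policy, the unrestricted optimum is a weak Pareto improvement over transparency. Under transparency, adoption absent news ends at the first $k_0$ with $w(k_0)=y(k_0)$, or at $k_0=1$ if there is none (KS, Lemma 1 and Appendix B.2). By Lemma~\ref{lem:trial} in the appendix, the associated return curve is at most $y(z\wedge k_0)$. Every $k\in\cK$ satisfies $k\ge k_0$, and so $V_k(z)\ge y(z\wedge k_0)$. The comparison follows from Proposition~\ref{prop:frontier}.

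\section{Discussion}

\subsection{Scope of the results}

Two features of the KS model are used throughout. Agents share the payoff $v$ and are all present from the start, so patience is the only thing to screen. In addition, the data depend on cumulative adoption and not on calendar time, so the designer can change the dates without changing what she learns. I make no claim about heterogeneous payoffs, staggered arrivals, or lags in evidence generation. As in KS, the designer selects among incentive-compatible adoption paths. Finally, the calendar and the payoffs are explicit given the stopping rule, but the optimal rule is characterized by \eqref{eq:virtual} and need not have a closed form.

\subsection{Concluding remarks}

The case for delaying good news does not rest on conclusive signals or on hard evidence. With heterogeneous patience, data should determine whether an agent adopts, while his adoption date should be fixed in advance. Flexible communication adds the ability to stop an unpromising rollout without revealing, by continuing, that the technology has already succeeded.

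\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:credible}}

Let $C=\{z\in[0,1):\E[v\mid\kappa=z]<0\}$. Set $\kappa^\circ=\kappa$ if $\kappa\in C$ and $\kappa^\circ=1$ otherwise. This is a credible stopping rule, and
\[
V_{\kappa^\circ}(z)-V_\kappa(z)=\E[v;\kappa\le z,\ \kappa\notin C]\ge0.
\]
Now let $\kappa$ be credible. The event $\{\kappa=0\}\in\cG_0$ is independent of $v$, so $\E[v;\kappa=0]=v_0\Pr(\kappa=0)$. Credibility forces $\Pr(\kappa=0)=0$, and hence $V_\kappa(0)=v_0$. The other claims follow from $\de V_\kappa(z)=-\E[v\mid\kappa=z]\Pr(\kappa\in\de z)$. \qed

\subsection{Proof of Proposition~\ref{prop:frontier}}

\noindent\textbf{Part (i).}
By \eqref{eq:feasible}, $\{\kappa\le z\}=\bigcap_{t\in\mathbb N}\{q_t\le z\}\in\cG_z$, so $\kappa$ is a stopping rule.

For a public stopping time $\tau$, define the finite signed measure $\nu_\tau(C)=\E[v;\tau\in C]$ on $[0,\infty)$. The payoff from $\tau$ is $\int e^{-t/s}\de\nu_\tau(t)$. For any Borel set $P$, an agent can invest at $\tau$ if $\tau\in P$ and never otherwise. Taking $P$ from a Hahn decomposition replaces $\nu_\tau$ by its positive part. Since $U\ge v_0>0$, the supremum defining $U$ can be restricted to stopping times with $\nu_\tau$ nonnegative and nonzero. Every optimal stopping time has this property.

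For such a measure $\nu$, with total mass $|\nu|$, put
\[
\psi_\nu(s)=s\log\int e^{-t/s}\de\nu(t).
\]
This function is convex, because it has the form $sf(1/s)$ with $f(r)=\log\int e^{-rt}\de\nu$ convex. Let $\nu^s$ be the probability measure proportional to $e^{-t/s}\de\nu(t)$. Differentiation gives
\begin{equation}\label{eq:entropy}
\psi_\nu'(s)=\log\int e^{-t/s}\de\nu+\int\frac ts\de\nu^s
=\log|\nu|-\mathrm{KL}\bigl(\nu^s\,\big\|\,\nu/|\nu|\bigr)\le\log|\nu|,
\end{equation}
where $\mathrm{KL}$ is relative entropy. Equality holds only if $\nu$ is a point mass.

The function $\phi(s)=s\log U(s)$ is a supremum of functions $\psi_\nu$, so it is convex. Since $v_0\le U\le\E|v|$, we have $\phi(0+)=0$. Its right derivative therefore satisfies $\phi'_+(u)\ge\phi(u)/u\ge\log v_0$ and $\phi(s)=\int_0^s\phi_+'(u)\de u$.

Write $\nu_\theta$ for $\nu_{\tau_\theta}$. By incentive compatibility, $\psi_{\nu_\theta}$ touches $\phi$ from below at $s(\theta)$, so its derivative there is a subgradient of $\phi$. Fix $0<u<\bar s$. For $\theta>F(u)$ we have $s(\theta)>u$ by \eqref{eq:quantile}, and hence
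\begin{equation}\label{eq:chain}
\phi_+'(u)\le\psi_{\nu_\theta}'(s(\theta))\le\log\E[v;\tau_\theta<\infty].
\end{equation}
As $\theta\downarrow F(u)$, the events $\{\tau_\theta<\infty\}$ increase to $\{\kappa>F(u)\}$. Thus
\begin{equation}\label{eq:slope}
\log v_0\le\phi_+'(u)\le\log V_\kappa(F(u)).
\end{equation}
Integrating over $(0,s(\theta))$ proves part (i).

\medskip\noindent\textbf{Part (ii).}
Let $V=V_\kappa$ and $S=T(\kappa)$, and let $\cF_t$ be generated by the events $\{S\le t'\}$, $t'\le t$. Put $N(t)=\sup\{\theta\in(0,1):T(\theta-)\le t\}$, with $\sup\emptyset=0$ and $N(0-)=0$. Then $N$ is right-continuous, and $\theta\le N(t)$ if and only if $T(\theta-)\le t$. Set $q_t=N(t)\wedge\kappa$. Thus $\tau_\theta=T(\theta-)$ if $\kappa\ge\theta$, and $\tau_\theta=\infty$ otherwise.

By Lemma~\ref{lem:credible} and $s(\cdot)>0$, the rule $\kappa$ falls in any given $\de T$-null subset of $(0,1)$ with probability zero. I use this twice.

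\smallskip\noindent\emph{Adoption is adapted.}
The set $\{z\in[\theta,1):T(z)=T(\theta-)\}$ is $\de T$-null. Hence $\{\kappa\ge\theta\}=\{S>T(\theta-)\}$ almost surely. So each $\tau_\theta$ is the stopping time described in the text, and $q$ is adapted.

\smallskip\noindent\emph{Feasibility.}
Fix $t$ and let $m=N(t-)$. Then $q_{t-}=m\wedge\kappa$, so $\{q_{t-}\le z\}\in\cG_z$. We have $T(m)\ge t$, so the set $\{z\in(m,1):T(z)\le t\}$ is $\de T$-null. Consequently $\kappa\le m$ almost surely on $\{S\le t\}$. For $t'\le t$ it follows that, up to a null set,
\[
\{S\le t'\}\cap\{q_{t-}\le z\}=\{T(\kappa)\le t',\ \kappa\le z\}\in\cG_z.
\]
The events $\{S\le t'\}$ generate $\cF_t$, so \eqref{eq:feasible} holds with $q_{t-}$ in place of $q_t$. Applying this to $A\cap\{q_t\le z\}\in\cF_t$ gives \eqref{eq:feasible} itself.

\smallskip\noindent\emph{Incentive compatibility.}
Let $\tau$ be a public stopping time. It is almost surely a function of $S$, and hence of $\kappa$. By credibility, investing at or after the alarm contributes a nonpositive payoff. Since $\{S>t\}$ is an atom of $\cF_t$ or is null, there is a constant $t_0\in[0,\infty]$ such that, almost surely, $\{\tau<S\}=\{t_0<S\}$ and $\tau=t_0$ on this event. If $t_0=\infty$, the payoff is nonpositive. Otherwise, an agent with patience $s$ gets at most
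\[
e^{-t_0/s}\,\E[v;S>t_0]=e^{-t_0/s}\sup_{z:\,T(z)\le t_0}V(z)\le\sup_{z<1}e^{-T(z)/s}V(z).
\]
By \eqref{eq:calendar},
\begin{align*}
s\log V(z)-T(z)&=s\log v_0+\int_{(0,z]}\bigl(s-s(\theta')\bigr)\de\log V(\theta')\\
&\le s\log v_0+\int_{(0,1)}\bigl(s-s(\theta')\bigr)^+\de\log V(\theta').
\end{align*}
For $s=s(\theta)$, the inequality becomes an equality as $z\uparrow\theta$. The payoff from $\tau_\theta$ is $e^{-T(\theta-)/s}V(\theta-)$, so $\tau_\theta$ is optimal. Finally, Fubini's theorem and \eqref{eq:quantile} give, for finite $s\le\bar s$,
\begin{equation}\label{eq:fubini}
s\log v_0+\int_{(0,1)}\bigl(s-s(\theta')\bigr)^+\de\log V(\theta')=\int_0^s\log V(F(u))\de u.
\end{equation}
Agent $\theta$ therefore receives $\Gamma_V(s(\theta))$.

The last sentence of the proposition follows by applying part (ii) to $(q_\infty)^\circ$. \qed

\subsection{Proof of Proposition~\ref{prop:optimal}}

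\noindent\emph{Return curves form a convex set.}
For a stopping rule $\kappa$, let $p_z=\Pr(\kappa>z\mid\cD_1\vee\sigma(v))$. Independence of $\xi$ makes $p_z$ measurable with respect to $\cD_z$. It is nonincreasing in $z$, and $V_\kappa(z)=\E[vp_z]$. Conversely, take any nonincreasing family of $\cD_z$-measurable variables $p_z\in[0,1]$, indexed by rational $z\in[0,1)$. By right-continuity of $(\cD_z)$, the variable $\kappa=\sup\{z:\xi<p_z\}$ is a stopping rule, and
\begin{equation}\label{eq:rep}
V_\kappa(z)=\lim_{z'\downarrow z}\E[vp_{z'}],
\end{equation}
with the limit taken over rational $z'>z$. Mixing the families proves convexity.

\smallskip\noindent\emph{Existence.}
Take credible rules with curves $V^j$ and families $p^j$ such that $W(V^j)\to W^*$. Along a subsequence, $p_z^j$ converges weakly in $L^2$ to some $p_z$ for every rational $z$. The limits are adapted, nonincreasing in $z$, and $[0,1]$-valued. Since the $p_z^j$ are uniformly bounded and $v$ is integrable, $V^j(z)\to\E[vp_z]$ at rational $z$. Let $\kappa$ be the rule in \eqref{eq:rep}. Each $V^j$ is nondecreasing, so $\limsup_jV^j\le V_\kappa\le V_{\kappa^\circ}$ everywhere. The curves $V^j$ take values in $[v_0,\E|v|]$, so the reverse Fatou lemma gives $W(V_{\kappa^\circ})\ge W^*$.

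\smallskip\noindent\emph{Characterization.}
Let $\kappa,\kappa'$ be credible, with curves $V,V'$. Jensen's inequality gives
\begin{equation}\label{eq:amgm}
\Gamma_{V'}(s)\le\frac{\Gamma_V(s)}{s}\int_0^s\frac{V'(F(u))}{V(F(u))}\de u.
\end{equation}
Integrate over agents and use \eqref{eq:quantile} to obtain
\[
W(V')\le\int_0^{\bar s}\lambda_V(u)V'(F(u))\de u=\E[v\Lambda_V(\kappa')],
\]
with equality for $V'=V$. In particular, $\lambda_V$ is integrable and \eqref{eq:virtual} is sufficient.

Conversely, let $\kappa$ be optimal. By convexity and Lemma~\ref{lem:credible}, the function $\varepsilon\mapsto W((1-\varepsilon)V+\varepsilon V')$ on $[0,1]$ is maximized at $0$. Its derivative there is $\E[v\Lambda_V(\kappa')]-\E[v\Lambda_V(\kappa)]$, by dominated convergence. This proves \eqref{eq:virtual} for credible $\kappa'$, and Lemma~\ref{lem:credible} extends it to all rules.

\smallskip\noindent\emph{Uniqueness.}
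If $V$ and $V'$ are both optimal, then \eqref{eq:amgm} binds for almost every agent. So $V'(F(u))/V(F(u))$ is constant almost everywhere on $(0,\bar s)$, and everywhere by right-continuity. Letting $u\downarrow0$ shows that the constant is $v_0/v_0=1$.

Now take any optimal outcome and let $\kappa=q_\infty$. Then $\kappa^\circ$ is optimal, and \eqref{eq:slope} gives $\phi_+'(u)\le\log V_\kappa(F(u))\le\log V_{\kappa^\circ}(F(u))$. All three functions are right-continuous. A strict inequality at some $u<\bar s$ would thus make the calendar policy for $\kappa^\circ$ strictly better for all agents $\theta>F(u)$. Hence
\begin{equation}\label{eq:tight}
\phi_+'(u)=\log V_\kappa(F(u))=\log V^*(F(u))\qquad\text{for all }0<u<\bar s.
\end{equation}
Integration gives the payoffs. \qed

\subsection{Proof of Proposition~\ref{prop:necessary}}

Let $\kappa=q_\infty$, so that $\{\sigma_u<\infty\}=\{\kappa>F(u)\}$.

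\smallskip\noindent\emph{Part (i).}
Suppose $A\cap\{\kappa>F(u)\}$ has positive probability. Let $\kappa'$ equal $F(u)$ on this event and $\kappa$ elsewhere. This is a stopping rule with $V_{\kappa'}\ge V_\kappa$, strictly at $F(u)$. Then $(\kappa')^\circ$ is optimal and its curve exceeds $V^*$ at $F(u)$, contrary to Proposition~\ref{prop:optimal}.

\smallskip\noindent\emph{Part (ii).}
Let $\nu(C)=\E[v;\sigma_u\in C]$ on $[0,\infty)$. As $\theta\downarrow F(u)$, the times $\tau_\theta$ decrease to $\sigma_u$, and $s(\theta)$ decreases to some $\hat u\ge u$. By dominated convergence, $\nu_\theta\to\nu$ weakly. So $\nu$ is nonnegative, with mass $V_\kappa(F(u))$. Dominated convergence also gives $\psi_{\nu_\theta}(s(\theta))\to\psi_\nu(\hat u)$ and $\psi'_{\nu_\theta}(s(\theta))\to\psi'_\nu(\hat u)$. By \eqref{eq:tight}, \eqref{eq:chain}, and \eqref{eq:entropy},
\[
\log|\nu|=\phi'_+(u)\le\psi_\nu'(\hat u)\le\log|\nu|.
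\]
Thus $\nu$ is a point mass at some date $\hat t$, and $\phi(\hat u)=\psi_\nu(\hat u)=\hat u\log|\nu|-\hat t$. The function $F$ is constant on $[u,\hat u)$, so \eqref{eq:tight} gives $\phi(\hat u)=\phi(u)+(\hat u-u)\log|\nu|$. Therefore $\hat t=u\log|\nu|-\phi(u)=T_u^*$.

\smallskip\noindent\emph{Part (iii).}
Let $\theta>F(u)$. We have $\tau_\theta\le t$ almost surely on $A$, since otherwise investing at $t$ on $A\cap\{\tau_\theta>t\}$ would be a profitable deviation. Now change the agent's behavior on $\{\tau_\theta\le t\}$ only: let him invest at $t$ if $A$ occurs and never otherwise. This deviation is unprofitable, so
\[
\nu_\theta([0,t])\ge e^{-t/s(\theta)}\E[v;A]\ge e^{-t/u}\E[v;A].
\]
By weak convergence and part (ii), $\limsup_{\theta\downarrow F(u)}\nu_\theta([0,t])\le\nu([0,t])=0$. Hence $\Pr(A)=0$. \qed

\subsection{Proof of Proposition~\ref{prop:conclusive}}

\begin{lemma}\label{lem:trial}
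Let $\kappa$ be a stopping rule and let $\pi$ be its distribution on $[0,1]$ conditional on $Z=\infty$. Then $V_\kappa\le\int V_k\de\pi(k)$.
\end{lemma}

\begin{proof}
On $\{Z>z\}$, the event $\{\kappa>z\}\in\cG_z$ depends only on $\xi$. Its probability conditional on the state and on $Z$ therefore equals $p(z):=\pi((z,1])$ whenever $Z>z$. It follows that
\[
\Pr(\kappa>z\mid\text{bad})\ge p(z)(1-B(z)).
\]
When $Z\le z$, the same conditional probability is at most $p(z')$ for every rational $z'<Z$, and hence at most $\pi([Z,1])$. Thus
\[
\Pr(\kappa>z\mid\text{good})\le p(z)(1-G(z))+\int_0^z\pi([z',1])\de G(z')=p(z)+\int_{[0,z]}G\de\pi.
\]
Multiply the two bounds by $-c$ and $a$, respectively, and add. The result is
\[
V_\kappa(z)\le p(z)y(z)+\int_{[0,z]}w\de\pi=\int V_k(z)\de\pi(k).\qedhere
\]
\end{proof}

\noindent\emph{Part (i).}
If $k\notin\cK$, then $w(k)\le y(k)$, so $V_k\le y=V_1$. Moving all mass outside $\cK$ to $1$ therefore preserves the bound in Lemma~\ref{lem:trial}. Dominance and existence follow from Propositions~\ref{prop:frontier} and~\ref{prop:optimal}. Bad evidence with $Z\le k$ is generated at $T(Z-)$ and triggers the alarm at $T(Z)$. These dates agree almost surely, because $B$ is continuous and $T$ has countably many jumps.

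\smallskip\noindent\emph{Part (ii).}
In a hard-evidence outcome, $q_\infty$ is a constant $k$ on $\{Z=\infty\}$. Lemma~\ref{lem:trial} gives $V_{q_\infty}\le V_k$, and we may replace $k$ by $1$ if $k\notin\cK$. Under the calendar policy for $k\in\cK$, an alarm before $T(k)$ reveals bad evidence. If $k<1$, the absence of an alarm up to and including $T(k)$ reveals good evidence. The public information is thus that of the stated hard-evidence policy.

For existence, take a maximizing sequence $k_j\in\cK$ with limit $k$. If $k<1$, continuity gives $w(k)\ge y(k)$. In all cases, therefore, $\limsup_jV_{k_j}\le V_k$ on $[0,1)$. By the reverse Fatou lemma, $k$ is optimal if $k\in\cK$, and $1$ is optimal otherwise.

\smallskip\noindent\emph{Necessary conditions.}
Take an optimal hard-evidence outcome and the dominating size $k\in\cK$ just constructed. The argument for \eqref{eq:tight} applies with $V_k$ in place of $V^*$, and parts (ii) and (iii) of Proposition~\ref{prop:necessary} use optimality only through that identity. In part (i), the event $A$ must be contained in $\{Z\le F(u)\}$ up to a null set. The modified rule $\kappa'$ then agrees with $q_\infty$ on $\{Z=\infty\}$. Lemma~\ref{lem:trial} gives $V_{\kappa'}\le V_k$, which rules out a strict gain at $F(u)$. \qed

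\subsection{Proof of Proposition~\ref{prop:when}}

\noindent\emph{Part (i).}
With one patience level, everyone receives $v_0$. With two, payoffs depend on $V_\pi$ only through $V_\pi(F_1)$, which is at most $\max\{y(F_1),w(F_1)\}$. The bound is attained by $k=F_1$ if $F_1\in\cK$, and by $k=1$ otherwise.

\smallskip\noindent\emph{Part (ii).}
For a secret trial $\pi$, write $\lambda=\lambda_{V_\pi}$ and $R(k)=\int_0^{\bar s}\lambda(u)V_k(F(u))\de u$. By Proposition~\ref{prop:optimal} and Lemma~\ref{lem:trial}, $\pi$ is optimal if and only if it is concentrated on the maximizers of $R$ over $[0,1]$. For $k\in(0,1)$,
\[
R(k)=\int_0^{s(k)}\lambda(u)y(F(u))\de u+w(k)\int_{s(k)}^{\bar s}\lambda(u)\de u.
\]
Near $s(k)$, the function $F$ is the continuous inverse of $s(\cdot)$. The one-sided derivatives of $R$ are therefore
\[
R'_\pm(k)=-\lambda\bigl(s(k)\pm\bigr)\,s'(k)\,\bigl[w(k)-y(k)\bigr]+w'(k)\int_{s(k)}^{\bar s}\lambda(u)\de u.
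\]
Suppose $\pi$ has an atom at $k<1$. Then $w(k)>y(k)$, and $V_\pi$ jumps up at $k$. The integral in the definition of $\lambda$ is positive and continuous at $s(k)$, so $\lambda$ jumps down there. Hence $R'_+(k)>R'_-(k)$. A maximum requires $R'_-(k)\ge0\ge R'_+(k)$, so $\pi$ is not optimal.

By Proposition~\ref{prop:conclusive}(ii), it follows that $W^H=W^*$ if and only if the fixed size $1$ attains $W^*$. Its curve is $y$, and the condition $R(1)\ge R(k)$ is \eqref{eq:test}. If $w(1)>y(1)$, the integrand in \eqref{eq:test} is negative for $k$ close to $1$. \qed

\subsection{Proof of Proposition~\ref{prop:cost}}

\noindent\emph{The bound.}
Let $h=\max\{y,w\}$, $L=\log K>0$, and $\ell(z)=\log(h(z)/v_0)$. The function $\ell$ is continuous and nondecreasing, with values in $[0,L]$. Every secret trial has $V_\pi\le h$, so $W^*\le W(h)$.

For $p\in[L/e,L]$, let $k_p$ be the smallest $z$ with $\ell(z)\ge p$, or $1$ if there is none. Put $V^p=V_{k_p}$ if $k_p\in\cK$, and $V^p=V_1$ otherwise. In either case $V^p\ge v_0$ everywhere, and $V^p(z)\ge h(k_p)$ for $k_p\le z<1$. Thus
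\[
\log\bigl(V^p(z)/v_0\bigr)\ge p\,\ind\{p\le\ell(z)\}.
\]
Draw $p$ from the probability density $1/p$ on $[L/e,L]$. Then
\[
\E_p\log\bigl(V^p(z)/v_0\bigr)\ge\int_{L/e}^L\ind\{p\le\ell(z)\}\de p\ge\ell(z)-L/e.
\]
By Jensen's inequality, $\E_p\Gamma_{V^p}(s)\ge K^{-1/e}\Gamma_h(s)$ for every agent. Consequently,
\[
W^H\ge\E_pW(V^p)\ge K^{-1/e}W(h)\ge K^{-1/e}W^*.
\]

\noindent\emph{Sharpness.}
Take $\alpha\equiv1$ and $n$ equally large types with patience $1,\dots,n$. Let $a=K$ and $c=K-1$, so that $v_0=1$. Put
\[
\gamma_j=\min\Bigl\{1,\frac{n}{e(n-j)}\Bigr\}\quad\text{for }1\le j<n,\qquad\gamma_n=1.
\]
Let $B(z)=z/K$, so that $y\le2$. Choose a smooth, strictly increasing $G$ with $G(0)=0$ and $G(j/n)=\frac{j}{n+1}K^{\gamma_j-1}$. Then $w(j/n)=\frac{j}{n+1}K^{\gamma_j}$.

Under a calendar policy, the most patient type gets $U_n=\prod_{i=0}^{n-1}V(i/n)^{1/n}$, and welfare lies between $U_n/n$ and $U_n$. For a fixed size $k\in((j-1)/n,j/n]$, we have $V_k(i/n)\le2$ for $i<j$ and $V_k(i/n)\le K^{\gamma_j}$ for $i\ge j$. Hence
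\[
W^H\le2\max_jK^{\gamma_j(n-j)/n}\le2K^{1/e}.
\]
For large $K$, all the points $1/n,2/n,\dots,1$ belong to $\cK$. The uniform secret trial on them has $V_\pi(j/n)\ge K^{\gamma_j}/(n(n+1))$ for $1\le j<n$. Therefore
\[
W^*\ge\frac{K^{\bar\gamma_n}}{n^2(n+1)},\qquad
\bar\gamma_n=\frac1n\sum_{j=1}^{n-1}\gamma_j\longrightarrow\int_0^1\min\Bigl\{1,\frac1{ex}\Bigr\}\de x=\frac2e.
\]
Given $\beta<1/e$, fix $n$ with $\bar\gamma_n>\beta+1/e$ and let $K\to\infty$. \qed

\subsection{The order of investment}\label{app:sort}

\begin{lemma}
Let $(\hat\tau_\theta)$ be a jointly measurable profile of best responses to a public filtration, and suppose the mass $q_t$ of agents with $\hat\tau_\theta\le t$ is adapted. Then $\tau_\theta=\inf\{t:q_t\ge\theta\}$ is a best response for agent $\theta$.
\end{lemma}

\begin{proof}
First let $\tau$ and $\tau'$ be optimal for patience levels $s\le s'$, respectively. Put $A=\{\tau'<\tau\}$, $\delta=1/s-1/s'$, and $D_s=\ind_A(e^{-\tau'/s}-e^{-\tau/s})v$. Then
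\[
D_s=e^{-\delta\tau'}D_{s'}+\ind_{A\cap\{\tau<\infty\}}\,e^{-\tau/s'}\bigl(e^{-\delta\tau'}-e^{-\delta\tau}\bigr)v,
\]
where both terms are zero outside $A$. Optimality of $\tau'$ gives $\E[D_{s'}\mid\cF_{\tau'}]\ge0$. Optimality of $\tau$ gives $\E[v\mid\cF_\tau]\ge0$ on $\{\tau<\infty\}$. Both terms therefore have nonnegative expectation. But $\E D_s\le0$, since $\tau$ is at least as good as $\tau\wedge\tau'$ for $s$. Thus $\E D_s=0$ and $\E[D_{s'}\mid\cF_{\tau'}]=0$. It follows that $\tau\wedge\tau'$ is optimal for $s$ and $\tau\vee\tau'$ is optimal for $s'$. By repeated exchanges, in any finite sample of agents the $i$th earliest investment time is optimal for the agent with the $i$th lowest index.

Now sample agents independently and uniformly. By the Glivenko--Cantelli and Fubini theorems, we can fix a sample sequence along which the empirical distribution of indices converges to the uniform distribution and, almost surely, that of investment times converges to $q$. For all but countably many $\theta$, the map $s(\cdot)$ is continuous at $\theta$ and $\theta'\mapsto\tau_{\theta'}$ is almost surely continuous at $\theta$. At such $\theta$, the sample $\theta$-quantiles of patience and of investment times converge to $s(\theta)$ and $\tau_\theta$. Dominated convergence shows that $\tau_\theta$ is optimal for $s(\theta)$. The remaining $\theta$ follow because $s(\theta)$ and $\tau_\theta$ are left-continuous in $\theta$.
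\end{proof}

\end{document}
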